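\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{satz}{\hspace{-1.5mm}}[section]
\newcommand{\lineclear}{\rule{0pt}{0pt}\nopagebreak\par\nopagebreak\noindent}
\newenvironment{lemma}[1]{\begin{satz}{\bf Lemma (#1)}\lineclear}{\end{satz}}
\newenvironment{defi}[1]{\begin{satz}{\bf Definition (#1)}\lineclear}{\end{satz}}
\newenvironment{prop}[1]{\begin{satz}{\bf Proposition (#1)}\lineclear}{\end{satz}}
\newenvironment{theo}[1]{\begin{satz}{\bf Theorem (#1)}\lineclear}{\end{satz}}
\newenvironment{claim}{\par\medskip\noindent\textbf{Claim. }\itshape}{\par\medskip}
\newcommand{\proofstep}[1]{\par\medskip\textbf{#1}}
\newcommand{\0}{{\tt 0}}
\newcommand{\1}{{\tt 1}}
\newcommand{\Sym}{\Sigma^1}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}[1]{\overline{#1}}
\DeclareMathOperator{\orb}{orb}

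\begin{document}
\title[Sharp bounds for admissible kneading sequences]
{Sharp bounds for the Bernoulli measure of complex admissible kneading sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary sequence is complex admissible if it satisfies the combinatorial condition that describes kneading sequences of complex quadratic polynomials. Bruin and Schleicher showed that these sequences have positive Bernoulli measure. We prove that their $(p,1-p)$-Bernoulli measure exceeds $\log 2$ for every $p$, and that it takes every value between $\log 2$ and $1$. For $p=\frac12$, the proportion of admissible words of length $n$ exceeds its limit by $1/n+1/n^2+O(n^{-3})$. Together with a published count, our estimates place this limit between $0.780$ and $0.789$.
\end{abstract}

\maketitle

\section{Introduction}

The kneading sequence of a quadratic polynomial $z\mapsto z^2+c$ records on which side of the critical point the successive iterates of the critical value lie. For real $c$, Milnor and Thurston \cite{MT} determined which sequences occur: a sequence has to dominate all its shifts in a suitable order. For complex $c$, the two sides are defined by external rays, and many more sequences occur. These were characterized by Bruin and Schleicher \cite{BS1}. The only obstruction is an \emph{evil} periodic branch point in the abstract Hubbard tree, and it is detected by the combinatorial condition in Definition~\ref{DefAdmiss}. Kaffl \cite{K} described how the non-admissible sequences branch off from the admissible ones.

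Let $\Sym$ be the space of $\0$-$\1$-sequences that start with $\1$, and let $E\subset\Sym$ be the set of admissible ones. For $p\in(0,1)$, let $\mu_p$ be the probability measure on $\Sym$ for which the remaining entries are independent and equal $\1$ with probability $p$. Write $\mu=\mu_{1/2}$. The main theorem of \cite{BS2} is that $\mu(E)>0$, and it is remarked there that a similar argument gives $\mu_p(E)>0$. The proof does not give a useful constant, and we know of no later quantitative result. Our main theorem gives the best constant that is valid for all $p$.

\begin{theo}{Optimal Lower Bound}\label{ThmMain}
For every $p\in(0,1)$,
\[
\log 2<\mu_p(E)<\log 2+p .
\]
Moreover, $\mu_p(E)$ is continuous in $p$ and tends to $1$ as $p\to1$, and its set of values is exactly the open interval $(\log2,1)$.
\end{theo}

Let $E_n$ be the union of the $n$-cylinders that meet $E$. The numbers $\mu(E_n)$ are tabulated in \cite{BS2} for $n\le30$. They suggested a limit near $80$ percent, but they converge too slowly to determine it. Our second result gives the rate of convergence, with error bounds that can be evaluated at $n=30$.

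\begin{theo}{Rate of Convergence and Value}\label{ThmRate}
We have
\[
\mu(E_n)-\mu(E)=\frac1n+\frac1{n^2}+O(n^{-3}),
\qquad 0.0344<\mu(E_{30})-\mu(E)<0.0426 .
\]
With the value $\mu(E_{30})=1-94\,995\,724/2^{29}$ from \cite[Table~1]{BS2}, this gives
\[
0.780<\mu(E)<0.789 .
\]
\end{theo}

That table entry is the only computer result we use; we have not recomputed it, and it is needed only for the last inequality. We do not obtain a closed formula for $\mu(E)$, and we do not know whether $\mu_p(E)$ is monotone in $p$.

Both proofs start from the moment at which a random sequence first violates the \emph{real} admissibility condition. A parity decides, up to a simple exception, whether complex admissibility is lost at the same moment. If it is not, it can be lost later only through a long repetition of the beginning of the sequence. We estimate the first kind of failure by a product formula, and the second by following two orbits of the $\rho$-function until they meet.

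The constant $\log 2$ arises as follows. For small $p$, the runs of zeroes behave like independent continuous random variables. The first run is exceeded for the first time $i$ runs later with probability about $1/(i(i+1))$, and the sequence fails if $i$ is even. The sum of $1/(i(i+1))$ over even $i$ is $1-\log2$.

Several ingredients have predecessors. Our product formula is a form of the identity between kneading determinant and zeta function \cite{MT}, whose weighted versions are due to Baladi and Ruelle \cite{BR} and Rugh and Tan \cite{RT}. The primitive words in Definition~\ref{DefW} are the classical maximal words of real kneading theory \cite{MSS}; in terms of runs of zeroes, they are the Galois words studied in \cite{DRR}. The meeting of $\rho$-orbits is central to \cite{BS2}, and to the study of biaccessibility in \cite{BS3}. We prove everything we need about these objects.

\section{Basic definitions and properties}

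Let $\sigma$ be the shift, let $|w|$ be the length of a word $w$, and let $\ovl w=www\dots$ A word is \emph{primitive} if it is not a proper power. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $s+m$ with periods $s$ and $m$ has period $\gcd(s,m)$.

\begin{defi}{$\rho$-Function and Admissibility \cite{BS1,BS2}}\label{DefAdmiss}
For $\nu\in\Sym$, put $\rho(m)=\inf\{j>m:\nu_j\ne\nu_{j-m}\}$ and $\orb(m)=\{m,\rho(m),\rho(\rho(m)),\dots\}\sm\{\infty\}$. We say that $\nu$ \emph{fails for period $m$ with residue $r\in\{1,\dots,m\}$} if
\begin{enumerate}
\item $m\in\orb(r)\sm\orb(1)$;
\item $\nu_1\dots\nu_m$ is primitive (equivalently, $\rho(s)\le m$ for all proper divisors $s$ of $m$);
\item $\rho(m)<\infty$ and $\rho(m)\equiv r\pmod m$.
\end{enumerate}
The set $E$ consists of the sequences that fail for no period.
\end{defi}

Failure for period $m$ depends only on the first $\rho(m)$ entries. If $\rho(m)=m+r<\infty$, then $\nu_{m+1}\dots\nu_{m+r}$ is a copy of $\nu_1\dots\nu_r$ with the last symbol changed. Comparing entries gives three rules:
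\begin{align}
\rho(m-s)&=\rho(s)-s &&\text{if } s<m<\rho(s)<\rho(m);\label{Ra}\\
\rho(m-s)&=m-s+r &&\text{if } s<m \text{ and } \rho(s)>\rho(m);\label{Rb}\\
\rho(m+x)&=m+\min\{\rho(x),r\} &&\text{if } 1\le x<r \text{ and } \rho(x)\ne r.\label{Rc}
\end{align}

A word $w$ is \emph{even} or \emph{odd} according to its number of symbols $\1$, and we write $\eps(w)=+1$ or $-1$ accordingly. Put $\eps(n)=\eps(\nu_1\dots\nu_n)$. For sequences $x\neq y$ that first differ at position $j$, write $x\succ y$ if $x_1\dots x_j$ is odd. This is the order of real kneading theory. Prefixing an even word preserves it, and prefixing an odd word reverses it.

A \emph{block} is a word $\1\0^k$ with $k\ge0$. Every word that starts with $\1$ is a unique concatenation of blocks, and so is every $\nu\in\Sym$ with infinitely many symbols $\1$. We reserve the letter $a$ for the number of zeroes in the first block.

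\begin{defi}{Violation, Exit Time and Exit Word}
A number $m\ge1$ is a \emph{violation} of $\nu$ if $\sigma^m\nu\succ\nu$. If $m_*$ is the least violation, then $n_*=\rho(m_*)$ is the \emph{exit time} and $w_*=\nu_1\dots\nu_{m_*}$ is the \emph{exit word}. If there is no violation, put $n_*=\infty$.
\end{defi}

For $\rho(m)=m+r<\infty$ we have $\eps(\rho(m))=-\eps(m)\eps(r)$, so
\[
m\text{ is a violation}\iff\eps(r)=+1\iff\eps(\rho(m))\ne\eps(m).
\]
Every violation $m$ has $\rho(m)\ge n_*$. Otherwise, choose a violation $m$ with $\rho(m)$ minimal; then $m>m_*$, and by \eqref{Rb}, $m-m_*$ is a violation with a smaller value of $\rho$. Therefore
\begin{equation}\label{EqParity}
\rho(s)<n_*\quad\Longrightarrow\quad \eps(\rho(s))=\eps(s)\ \text{ and }\ \eps(\rho(s)-s)=-1 .
\end{equation}

\begin{lemma}{Orbits up to the Exit Time}\label{LemOrbits}
Suppose that $\rho(m)=m+r$ is finite and at most $n_*$.
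\begin{enumerate}
\item[(i)] If $1\le x<r$ and $\eps(x)\ne\eps(r)$, then $\rho(m)\in\orb(m+x)$.
\item[(ii)] If $s<m<\rho(s)$ and $\eps(s)=\eps(m)$, then $\rho(s)\ge\rho(m)$.
\end{enumerate}
If $n_*<\infty$, then the following also hold.
\begin{enumerate}
\item[(iii)] We have $n_*\in\orb(s)$ for all $s\le m_*+a+1$.
\item[(iv)] If $s<m_*<\rho(s)$, then $\eps(s)\ne\eps(m_*)$. Consequently, $m_*\in\orb(s)$ whenever $s\le m_*$ and $\eps(s)=\eps(m_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{EqParity}, $\orb(x)$ avoids $r$. Apply \eqref{Rc} repeatedly.

(ii) We have $\eps(m-s)=\eps(s)\eps(m)=+1$. If $\rho(s)<\rho(m)$, then \eqref{Ra} and \eqref{EqParity} give $\eps(\rho(s)-s)=\eps(\rho(m-s))=+1$. This contradicts \eqref{EqParity}.

(iii) We have $\eps(n_*-m_*)=+1$, while $\eps(x)=-1$ for $x\le a+1$. So $n_*-m_*\ge a+2$, and (i) settles $m_*<s\le m_*+a+1$. For $s\le m_*$, we may replace $s$ by the last element of its orbit in $[1,m_*]$, and assume $s<m_*<\rho(s)$. Then $\rho(s)\le n_*$, since otherwise $m_*-s$ is a violation by \eqref{Rb}. If $\rho(s)<n_*$, put $b=m_*-s$. By \eqref{Ra}, $\rho(s)=m_*+x$ with $x=\rho(b)-b$. Now $\eps(x)=-1$ by \eqref{EqParity}, and (i) applies.

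(iv) If $\eps(s)=\eps(m_*)$, then (ii) and (iii) give $\rho(s)=n_*$. This makes $s$ a violation, although $s<m_*$. For the second statement, apply the first to the last element of $\orb(s)$ in $[1,m_*]$, using \eqref{EqParity}.
\end{proof}

\begin{prop}{Two Kinds of Failure}\label{PropFail}
If $w_*$ is even and primitive, then $\nu$ fails for period $m_*$. Conversely, suppose that $\nu$ fails for period $m$ with residue $r$. Then $n_*<\infty$, and either $r>m_*+a+1$, or $m=m_*$ and $w_*$ is even and primitive.
\end{prop}

\begin{proof}
Let $w_*$ be even and primitive. Then $m_*\notin\orb(1)$ by \eqref{EqParity}. The residue $r$ of $n_*$ modulo $m_*$ satisfies $\eps(r)=\eps(n_*-m_*)=+1$, so $m_*\in\orb(r)$ by Lemma~\ref{LemOrbits}(iv).

For the converse, assume that $n_*=\infty$ or $r\le m_*+a+1$. In the latter case, $n_*\in\orb(r)\cap\orb(1)$ by Lemma~\ref{LemOrbits}(iii). So in both cases $m<\rho(m)\le n_*$, and $\eps(m)=\eps(r)$ by \eqref{EqParity}. As $\nu_1\dots\nu_m$ is primitive, the theorem of Fine and Wilf shows that
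\begin{equation}\label{EqFW}
s<m\ \text{ and }\ \rho(s)\ge\rho(m)\quad\Longrightarrow\quad r=\rho(m)-m\le s .
\end{equation}

Suppose that $\eps(m)=-1$, and let $S$ be the last element of $\orb(1)$ below $m$. Lemma~\ref{LemOrbits}(ii) and \eqref{EqFW} give $r\le S$. Since $r\notin\orb(1)$, there is $S'\in\orb(1)$ with $S'<r<\rho(S')\le S$. Here $\eps(r-S')=\eps(r)\eps(S')=+1$ and $\eps(\rho(S')-S')=-1$. By Lemma~\ref{LemOrbits}(i), $\rho(S')\in\orb(r)$. This forces $m\in\orb(1)$, a contradiction.

So $\eps(m)=+1$, and hence $\eps(\rho(m)-m)=\eps(r)=+1$. Thus $m$ is a violation, $\rho(m)=n_*$, and $\eps(m_*)=\eps(m)$. If $m>m_*$, then $r\le m_*$ by \eqref{EqFW}, and $m_*\in\orb(r)$ by Lemma~\ref{LemOrbits}(iv). But then $\orb(r)$ jumps from $m_*$ to $n_*$ and misses $m$. Hence $m=m_*$.
\end{proof}

Next we describe the sequences that have a given exit word.

\begin{defi}{Real Words and the Set $\W$}\label{DefW}
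Let $w=\nu_1\dots\nu_m$ start with $\1$. We call $w$ \emph{real} if $\rho(s)\le m$ implies $\eps(\rho(s))=\eps(s)$. We write $w\in\W$ if, in addition, $s<m<\rho(s)$ implies $\eps(s)\ne\eps(m)$. For $w\in\W$, put $I_w=\{wy:y\succ\ovl w\}$.
\end{defi}

\begin{lemma}{Exit Words}\label{LemW}
\vspace{-\baselineskip}
\begin{enumerate}
\item[(i)] A sequence $\nu$ has exit word $w$ if and only if $w\in\W$ and $\nu\in I_w$.
\item[(ii)] Every non-primitive word in $\W$ is the square of an odd word. If $z\in\W$ is odd, then $zz\in\W$.
\item[(iii)] A word of length $m\ge2$ is in $\W$ if and only if it is real for both choices of its last symbol. Every real word has a real extension by one symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\nu=wy$ and $m=|w|$. The comparisons of $y$ with $\nu$ and with $\ovl w$ are decided at the same position and in the same way. So $m$ is a violation if and only if $y\succ\ovl w$. Exit words belong to $\W$ by \eqref{EqParity} and Lemma~\ref{LemOrbits}(iv).

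Conversely, let $w\in\W$ and $y\succ\ovl w$. We show that no $s<m$ is a violation. This is clear if $\rho(s)\le m$. Otherwise, put $b=m-s$. The word $\beta=\nu_1\dots\nu_b$ is odd and is a suffix of $w$. Since $\sigma^s\nu=\beta y$ and $\nu=\beta\,\sigma^b\nu$, it suffices to show $\sigma^b\nu\prec y$. If $\rho(b)\le m$, then $\sigma^b\nu\prec\ovl w\prec y$ because $w$ is real. If $\rho(b)>m$, then $w=z\beta=\beta z$ with $z=\nu_1\dots\nu_s$, so $\ovl z=\ovl w$. Moreover $\eps(m)\neq\eps(b)$, so $w$ is even and $z$ is odd. Hence $\sigma^b\nu=zy\prec\ovl z\prec y$.

(ii) If $w=z^l\in\W$ with $l\ge2$, then $z,\dots,z^{l-1}$ all have the parity opposite to that of $w$. This forces $z$ to be odd and $l=2$.

Now let $z\in\W$ be odd, and hence primitive. The sequence $\ovl z$ is a limit of points of $I_z$, so by (i) it has no violation $s<|z|$. By periodicity it has none at all, and $zz$ is real. Let $s<2|z|<\rho(s)$. Then $s\ge|z|$ by the theorem of Fine and Wilf. Either $s=|z|$, or $\rho(s-|z|)>|z|$ and so $\eps(s-|z|)=+1$. In both cases $\eps(s)=-1$, as required.

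(iii) Changing the last symbol reverses $\eps(m)$ and exchanges the cases $\rho(s)=m$ and $\rho(s)>m$. This gives the first statement. For the second, let $S\le m$ be least with $\rho(S)>m$, and put $\nu_{m+1}=\nu_{m+1-S}$. If $\rho(s)=m+1$, then $s>S$. By \eqref{Rb}, $s$ is a violation only if $s-S$ is, and $\rho(s-S)\le m$ excludes this.
\end{proof}

Thus the sets $I_w$ are disjoint intervals for $\succ$, and we order $\W$ accordingly. The interval $I_w$ has the endpoint $\ovl w$. It lies above $\ovl w$ if $w$ is even, and below $\ovl w$ if $w$ is odd. In particular, for odd $z\in\W$, the words $z$ and $zz$ are adjacent in $\W$. No block of a word in $\W$ is longer than its first block. Let $\W_a$ be the set of words in $\W$ with first block $\1\0^a$. Then $\W_0<\W_1<\dots$, and the least element of $\W_a$ is $\1\0^a$.

Give the block $\1\0^k$ a complex weight $g_k$ for $0\le k\le a$, where $\sum|g_k|<1$. Let $g(w)$ be the product of the weights of the blocks of $w$. For $y=\1\0^{k_1}\1\0^{k_2}\dots$ with all $k_j\le a$, put
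\begin{equation}\label{Eqt}
t_g(y)=\sum_{j\ge0}(-1)^jg_{k_1}\cdots g_{k_j}\Bigl(1-\sum_{k<k_{j+1}}g_k\Bigr).
\end{equation}

\begin{lemma}{Product Formula}\label{LemProduct}
Put $f_g(w)=1-g(w)$ for even $w$, and $f_g(w)=1/(1+g(w))$ for odd $w$. For every even $w\in\W_a$,
\[
t_g(\ovl w)=\prod_{w'\in\W,\ w'<w}f_g(w'),
\qquad\text{and}\qquad
1-\sum_{k\le a}g_k=\prod_{w'\in\W_0\cup\dots\cup\W_a}f_g(w').
\]
\end{lemma}

\begin{proof}
All expressions converge absolutely and are holomorphic on the domain $\sum|g_k|<1$. So we may assume that all $g_k$ are positive. Choose blocks independently, taking $\1\0^k$ with probability $g_k$ for $k\le a$, and $\1\0^{a+1}$ with the remaining probability. Let $\tau(y)$ be the probability that the resulting sequence exceeds $y$. The function $\tau$ is monotone and uniformly distributed in $[0,1]$. For $k\le a$ it satisfies
\[
\tau(\1\0^ky)=1-\sum_{j<k}g_j-g_k\tau(y),
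\]
so $\tau=t_g$ wherever $t_g$ is defined.

For any $w\in\W_0\cup\dots\cup\W_a$, the interval $I_w$ has probability $g(w)\tau(\ovl w)$. Its image under $\tau$ therefore has the endpoints $\tau(\ovl w)$ and $\tau(\ovl w)(1-\eps(w)g(w))$. Hence the integral of $1/\tau$ over $I_w$ is $-\log f_g(w)$. Almost every sequence contains the block $\1\0^{a+1}$, so these intervals cover almost all sequences whose first block is shorter than $\1\0^{a+1}$. Integrating $1/\tau$ over this set gives the second formula. Integrating over the sequences below $\ovl w$ gives the first.
\end{proof}

\section{The measure of admissible kneading sequences}\label{SecMeasure}

Put $q=1-p$. For a word $w$ with $i$ ones and $j$ zeroes, put $P(w)=p^iq^j$. If $w$ starts with $\1$, its cylinder has measure $P(w)/p$. Under $\mu_p$ the blocks are independent, and $n_*<\infty$ almost surely. For given $a$, we write
\[
u=1-q^a,\qquad \delta=pq^a,\qquad v=q^{a+1},\qquad A=1+u+\delta .
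\]
Thus $u$, $\delta$ and $v$ are the probabilities that a block is shorter than, equal to, and longer than $\1\0^a$.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Among the non-admissible sequences with first block $\1\0^a$, let $e_a$ be the measure of those with an even primitive exit word, and let $\ell_a$ be the measure of the others. The intervals $[u,u+\delta]$ tile $[0,1)$, so
\[
1-\mu_p(E)=\sum_{a\ge0}(e_a+\ell_a),\qquad
1-\log2=\sum_{a\ge0}J_a,\quad\text{where } J_a=\int_u^{u+\delta}\frac{x\,dx}{1+x}.
\]
We estimate $e_a$ and $\ell_a$, and then compare the two sums.

\proofstep{(1) Failure at the exit time.}
Let $w\in\W_a$ be even and primitive. Denote by $t(w)$ and $D(w)$ the values of $t_g(\ovl w)$ for $g_k=pq^k$ and for $g_k=-pq^k$, respectively. Then $\mu_p(I_w)=P(w)t(w)$.

Apply Lemma~\ref{LemProduct} to both choices of weights, multiply, and combine each odd word with its square. This gives
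\[
R(w):=t(w)D(w)=\prod_{\substack{w'<w\\ w'\text{ primitive}}}F(w'),\qquad
F(w')=\begin{cases}(1-P(w'))^2&\text{for even }w',\\ 1-P(w')^2&\text{for odd }w'.\end{cases}
\]
By the same lemma, the product of $F$ over the primitive words of $\W_0\cup\dots\cup\W_a$ is $1-(u+\delta)^2$. The product up to and including the word $\1\0^a$ is $(1-u^2)(1-\delta^2)$. All factors lie in $(0,1)$, so the intervals $[R(w)F(w),R(w)]$ lie between these two numbers and have disjoint interiors. Summing their lengths over the even primitive $w\in\W_a$ yields
\[
\sum_w\mu_p(I_w)\,D(w)\,(2-P(w))\le 2u\delta+u^2\delta^2 .
\]
For $g_k=-pq^k$, all terms of \eqref{Eqt} are positive, and $D(w)(1-P(w))$ is their sum over one period. As $w$ has at least two blocks, this sum is at least $(1+u)+\delta=A$. Hence $D(w)(2-P(w))\ge2A$, and
\begin{equation}\label{Eqe}
e_a\le\frac{2u\delta+u^2\delta^2}{2A}.
\end{equation}

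\proofstep{(2) Failure with a given residue.}
Fix $r\ge a+3$ and the word $\nu_1\dots\nu_r$, and assume that $r\notin\orb(1)$. Let $\pi$ be the $P$-weight of this word with its last symbol changed. Put
\[
h=\frac{1+u\delta}{pv(1+u)}.
\]
Since $v(1+u)=q(1-u^2)$, we have $ph\ge1$ and $qh\ge1$.

\begin{claim}
The conditional probability that $\nu$ fails with residue $r$ is at most $\pi h$.
\end{claim}

Call $m$ \emph{open} if $m\in\orb(r)\sm\orb(1)$. Its \emph{age} $b$ is its distance from the last element of $\orb(1)$ below $m$. Both notions depend only on $\nu_1\dots\nu_m$. The orbit of $1$ \emph{expects} the symbol $\nu_{b+1}$, in the sense that it contains $m+1$ exactly when $\nu_{m+1}\ne\nu_{b+1}$. The orbit of $r$ expects $\nu_1=\1$. Define
\[
\varphi(b)=h-q^{a+1-b}(qh-1)\quad\text{for } b\le a+1,\qquad \varphi(b)=h\quad\text{for } b>a+1.
\]
Then $0<\varphi\le h$, and our choice of $h$ gives $1+p(u\varphi(1)+\delta h)=ph$.

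Given an open time $m$ of age $b$, let $\varphi'$ be the value of $\varphi$ at the age of $\rho(m)$ if $\rho(m)$ is open, and let $\varphi'=0$ otherwise. Expectations below are conditional on $\nu_1\dots\nu_m$.

If $\nu_{b+1}=\1$, then $b\ge a+1$, and the two orbits meet if the next symbol is $\0$. Hence
\[
1+\mathbb E\varphi'\le1+ph=\varphi(a+1)\le\varphi(b).
\]
If $\nu_{b+1}=\0$, then $b\ne a+1$. A next symbol $\0$ makes $m+1$ open with age $b+1$. A next symbol $\1$ puts $m+1$ into $\orb(1)$ and starts a new block. If this block is shorter than $\1\0^a$, then $\rho(m)$ is open with age $1$. If it is longer, the orbits meet at $\rho(m)$. Hence
\[
1+\mathbb E\varphi'\le1+q\varphi(b+1)+p(u\varphi(1)+\delta h)=ph+q\varphi(b+1)=\varphi(b).
\]

Call an open time $m$ a \emph{hit} if $\rho(m)\equiv r\pmod m$. A hit has conditional probability $\pi'=\pi/(1-P(\nu_1\dots\nu_m))$. Since
\[
P(\nu_1\dots\nu_m)\le P(\nu_1\dots\nu_r)\le\pi\max\{p/q,q/p\}\le\pi h,
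\]
we have $\pi'(1-\pi h)\le\pi$. After a hit, the sequence continues with $\1\0^a\1$. So in both cases above, hits are among the outcomes for which we bounded $\varphi'$ by $h$. It follows that
\[
\pi'+\pi\,\mathbb E[\varphi';\text{ no hit at }m]\le\pi'+\pi(\varphi(b)-1-\pi'h)\le\pi\varphi(b).
\]
By induction on $k$, the probability of a hit at one of the first $k$ open times from $m$ on is at most $\pi\varphi(b)$. Taking $m=r$ proves the claim.

\proofstep{(3) Failure after the exit time.}
Given $\nu_1\dots\nu_{r-1}$, exactly one value of $\nu_r$ gives $r\notin\orb(1)$. So the conditional expectation of $\pi\cdot\mathbf 1_{r\notin\orb(1)}$ is $pq\,P(\nu_1\dots\nu_{r-1})$. Each further symbol multiplies the expected value of $P$ by $p^2+q^2=1-2pq$. We sum the claim over $r$. For every word $z$ that starts with $\1\0^a\1$, this gives
\begin{equation}\label{EqLate}
\mu_p\{\nu\text{ starts with $z$ and fails with a residue }r>|z|\}\le\frac{hP(z)^2}{2p}.
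\end{equation}

If $a=0$, then $\nu$ almost surely starts with $z=\1^{c+1}\0$ for some $c\ge1$. Since $\rho(s)=|z|$ for all $s<|z|$, and $\1^m$ is not primitive for $m\geq2$, any failure has residue $r>|z|$. Here $h=1/(pq)$, so
\begin{equation}\label{Eql0}
\ell_0\le\frac q2\sum_{c\ge1}p^{2c}=\frac{p^2}{2(1+p)}.
\end{equation}

Now let $a\ge1$, and consider a sequence counted by $\ell_a$. By Lemma~\ref{LemW}, its exit word is $w$ or $ww$ for an odd word $w$ with first block $\1\0^a$, and the sequence starts with $z=w\1\0^a$. By Proposition~\ref{PropFail}, it fails with a residue $r>|z|$. The squared weights of all blocks sum to $p/(1+q)$. So the sum of $P(w)^2$ over all these words $w$ is at most
\[
\delta^2\sum_{j\ge0}\Bigl(\frac p{1+q}\Bigr)^{2j}=\delta^2\frac{(1+q)^2}{4q}.
\]
Since $P(z)=\delta P(w)$, inequality \eqref{EqLate} gives
\begin{equation}\label{Eqla}
\ell_a\le\delta^2\,\frac{(1+u\delta)(1-u)(1+q)^2}{8q^2(1+u)}.
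\end{equation}

\proofstep{(4) Comparison with the integral.}
For $x\in[u,u+\delta]$, we have $x/(1+x)\ge x/A+u(u+\delta-x)/A^2$. Integrating and using \eqref{Eqe}, we find
\begin{equation}\label{EqM}
J_a-e_a\ge M_a:=\frac{\delta^2}2\Bigl(\frac{1-u^2}{A}+\frac u{A^2}\Bigr).
\end{equation}

\emph{The terms $a\ge2$.} We show that $\ell_a\le M_a$. Since $q^2\ge1-u$, we have
\[
\frac{(1+q)^2}{4q^2}\le\frac{1+q^{-2}}2\le\frac{2-u}{2(1-u)} .
\]
By \eqref{Eqla}, it therefore suffices to prove
\[
(1+u)\Bigl(\frac{1-u^2}A+\frac u{A^2}\Bigr)-\frac{(1+u\delta)(2-u)}2\ge0 .
\]
The left side decreases with $\delta$. Also $u\ge p(1+q)\ge p(2-u)$, so that $\delta\le u(1-u)/(2-u)$. At this largest value of $\delta$, the left side equals
\[
\frac{u(1-u)\,(4+2u-7u^2-2u^3+6u^4-2u^5)}{4(1+u-u^2)^2}.
\]
The last factor of the numerator is at least $4-7u^2+4u^4$, which is positive.

\emph{The terms $a=0$ and $a=1$.} We treat these together. We have $e_0=0$, so \eqref{Eql0} and Jensen's inequality give
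\begin{equation}\label{EqSlack}
J_0-e_0-\ell_0\ge\frac1{1+p}\int_0^p\frac{x(p-x)}{1+x}\,dx\ge\frac{p^3}{3(1+p)(2+p)} .
\end{equation}
For $a=1$, we have $u=p$, $\delta=pq$ and $A=1+2p-p^2$. Direct expansion gives
\begin{gather*}
(1+p)\bigl((1-p^2)A+p\bigr)=A^2-p^2(1+2p^2-p^3),\\
A^2-(1+p)(1+2p^2-p^3)=pq(3+3p-2p^2)\ge0 .
\end{gather*}
Hence $(1+p)M_1\ge\frac12p^2q^2\bigl(1-p^2/(1+p)\bigr)$. Using \eqref{Eqla} and $(1+q)^2-4q=p^2$, we obtain
\[
\ell_1-M_1\le\frac{p^4q}{8(1+p)}\,K,\qquad K:=1+q(1+q)^2+\frac{4q}{1+p}.
\]
This is less than the right side of \eqref{EqSlack} provided that $pq(2+p)K<8/3$. Now $(2+p)(1+q)^2\le8-4p$ and $4(2+p)/(1+p)\le8-2p$. Therefore
\[
pq(2+p)K\le3p(1-p)(2-p)(3-2p)\le\frac{3\,(27/4)^4}{2400}<2.6<\frac83 .
\]
In the second step we applied the inequality of arithmetic and geometric means to $20p$, $10(1-p)$, $4(2-p)$ and $3(3-2p)$, whose sum is $27$.

Altogether, $\sum(e_a+\ell_a)<\sum J_a$, which means that $\mu_p(E)>\log2$.

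\proofstep{(5) The upper bound.}
Suppose that the first block is followed by an odd number of shorter blocks and then by a longer one. The exit word consists of the blocks before the longer one, and it is even and primitive. By Proposition~\ref{PropFail},
\[
1-\mu_p(E)\ge\sum_{a\ge0}\frac{\delta vu}{1-u^2}=q\sum_{a\ge0}\frac{\delta u}{1+u}\ge q\Bigl(1-\log2-\frac p2\Bigr).
\]
The last step compares $\sum J_a$ with a Riemann sum of mesh $p$. Hence $\mu_p(E)<\log2+p$. The first inequality also shows that $\mu_p(E)<1$.

\proofstep{(6) Dependence on $p$.}
Let $\nu$ start with $\1^{c+1}\0$, where $c\ge1$. After an open time $m$, consider the continuations $\1^j\0$ with $0\le j\le c$. Each of them gives $\rho(m)=m+j+1$. Along a run of $c+1$ ones, the orbit of $1$ expects a $\0$ at most once. So for all but at most one $j$, the two orbits meet. Thus $m$ is the last open time with probability at least $1-p^{c+1}-q=p(1-p^c)$. Each open time is a hit with probability at most $\pi/p$. We may therefore replace $h$ by $1/(p^2(1-p^c))$ in \eqref{EqLate}. The sequences with $a\ge1$ have measure $q$, and $1-p^c\ge cqp^{c-1}$, so
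\[
1-\mu_p(E)\le q+\sum_{c\ge1}\frac{p^{2c-1}q^2}{2(1-p^c)}\le q+\frac q2\log\frac1q .
\]
This tends to $0$ as $p\to1$.

For continuity, note that the measure of the sequences that fail with $\rho(m)\le N$ is a polynomial in $p$. Fix $r_0$. Any other non-admissible sequence either fails with a residue $r>r_0$, or has an $r\le r_0$ for which $\orb(r)$ and $\orb(1)$ do not meet in $[1,N]$. By \eqref{EqLate}, the first event has measure at most
\[
q^k+\frac{(p^2+q^2)^{r_0}}{2p}\max_{a<k}h\qquad\text{for every }k<r_0.
\]
This tends to $0$ locally uniformly in $p$ as $r_0\to\infty$. The measure of the second event is a polynomial in $p$ that decreases to $0$ as $N\to\infty$. Indeed, if $\nu_1\dots\nu_N$ ends with a run of zeroes longer than all earlier runs, then $N\in\orb(r)$ for all $r\le N$; and this happens infinitely often almost surely. By Dini's theorem, this convergence is locally uniform as well. So $\mu_p(E)$ is continuous, and its set of values is $(\log2,1)$.
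\end{proof}

\section{The rate of convergence}

From now on $p=\frac12$. Changing a single symbol now preserves the measure, and we use this symmetry twice.

\begin{proof}[Proof of Theorem~\ref{ThmRate}]
\leavevmode
\proofstep{(1) Counting real words.}
Let $L_m$ be the number of odd words of length $m$ in $\W$. By Lemma~\ref{LemW}(iii), there are $L_1+\dots+L_n$ real words of length $n$. Put
\[
T_n:=\tfrac12\,\mu\{n_*>n\}=2^{-n}(L_1+\dots+L_n).
\]
Apply the second formula of Lemma~\ref{LemProduct} with $g_k=\mp z^{k+1}$ for small $z$, divide, and let $a\to\infty$. The even words cancel, and we recover the classical count
\[
\prod_{m\ge1}\Bigl(\frac{1+z^m}{1-z^m}\Bigr)^{L_m}=\frac1{1-2z},
\qquad\text{that is,}\qquad
\sum_{d\mid m,\ m/d\text{ odd}}2dL_d=2^m .
\]
Thus $2^m-2^{m/3+1}\le2mL_m\le2^m$, and
\[
0\le\sum_{i=0}^{n-1}\frac{2^{-i-1}}{n-i}-T_n\le5\cdot2^{-2n/3}.
\]
In particular,
\begin{equation}\label{EqT}
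T_n=\frac1n+\frac1{n^2}+O(n^{-3}),\qquad 0.03457<T_{30}<0.03458 .
\end{equation}

\proofstep{(2) Even and odd exit words.}
Let $Z_n$ be the set of sequences with $\rho(m)\ge\max\{2m,n+1\}$ for some $m$. Put $k=\lfloor n/2\rfloor$. Summing separately over $m\le k$ and $m>k$ gives
\[
\mu(Z_n)\le\zeta_n:=2^{k+1-n}+2^{1-k},\qquad \zeta_{30}<0.00013 .
\]

On the set $\{n<n_*<2m_*\}$, change the symbol $\nu_{m_*}$. By Lemma~\ref{LemW}(i) and (iii), this preserves $m_*$ and $n_*$ and reverses the parity of the exit word. So exactly half of this set, in measure, has an even exit word. Almost all other sequences with $n_*>n$ lie in $Z_n$, and so do those with $n_*>n$ whose exit word is a square. Hence the sequences with $n_*>n$ and an even primitive exit word have measure at least $T_n-\zeta_n$. They are not admissible. But they lie in $E_n$, because every real word extends to a sequence without violations, and such a sequence is admissible by Proposition~\ref{PropFail}.

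Conversely, let $\nu\in E_n\sm(E\cup Z_n)$. Every period $m$ for which $\nu$ fails satisfies $n<\rho(m)=m+r$, with residue $r<m$. If the exit word is even and primitive, then $\nu$ lies in the even half above, which has measure at most $T_n$. Otherwise, by Step~(3) of Section~\ref{SecMeasure}, $r$ is \emph{late} in the following sense: the word $\nu_1\dots\nu_{r-1}$ starts with $\1^{c+1}\0$ for some $c\geq1$ (if $a=0$), or with $w\1\0^a$ for an odd word $w$ with first block $\1\0^a$ (if $a\ge1$). Let $\Lambda_n$ be the measure of the sequences that fail with a late residue $r<m$ and $\rho(m)=m+r>n$. Then
\begin{equation}\label{EqTwoSided}
T_n-\zeta_n\le\mu(E_n)-\mu(E)\le T_n+\zeta_n+\Lambda_n .
\end{equation}

\proofstep{(3) How long two orbits stay apart.}
Fix $a$, $r\ge a+3$ and $\nu_1\dots\nu_r$ with $r\notin\orb(1)$. Call $m\ge r$ a \emph{split time} if it lies in exactly one of $\orb(r)$ and $\orb(1)$. Its age $b$ is its distance from the last element of the other orbit below $m$. Put $H=2^{a+2}+2$, and let $\lambda\in(\sqrt2,2]$ satisfy
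\begin{equation}\label{EqLambda}
(2-\lambda)H\le2,\qquad(2-\lambda)\lambda^a\le1-2\lambda^{-2}.
\end{equation}

\begin{claim}
For every integer $L$, the expected number of split times $m\ge r+L$ is at most $H(\lambda/2)^L$.
\end{claim}

Consider a split time $m$ of age $b$. If $\nu_{b+1}=\0$, then $m+1$ is a split time, of age $b+1$ or $1$ with equal probabilities. If $\nu_{b+1}=\1$, then $b\ge a+1$ and both orbits expect a $\1$. They meet unless the sequence follows their common expectations until these first differ, say at $m+j$, where $j\ge2$. So the next split time is $m+j$ with probability $2^{1-j}$, and otherwise there is none. (If the expectations never differ, there is none.)

For $b\le a+1$, put
\[
\chi(b)=H-2^b,\qquad \psi(b)=1-(2-\lambda)\lambda^{b-1}.
\]
For $b>a+1$, put $\chi(b)=H$ and $\psi(b)=1$. By \eqref{EqLambda}, $\chi\le H\psi$, and
\begin{align*}
1+\tfrac12\bigl(\chi(b+1)+\chi(1)\bigr)&=\chi(b), & \lambda^{-1}\bigl(\psi(b+1)+\psi(1)\bigr)&=\psi(b) &&(b\ne a+1),\\
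1+\tfrac12H&\le\chi(b), & 2\lambda^{-2}&\le\psi(b) &&(b\ge a+1).
\end{align*}
The left column shows that the expected number of split times from $m$ on is at most $\chi(b)$. So for $L\le0$, the expected number of split times $\ge m+L$ is at most $H\psi(b)(\lambda/2)^L$. The right column extends this bound to all $L$ by induction, conditioning on the next split time. The claim follows.

\proofstep{(4) Late residues.}
At a split time $m>r$, changing $\nu_m$ changes which of the two orbits contains $m$. So $m$ is open with half the probability with which it is a split time. Given $\nu_1\dots\nu_m$, we have $\rho(m)=m+r$ with probability $2^{-r}$.

Let $Q_a(r)$ be the measure of the sequences with first block $\1\0^a$ for which $r$ is late and $r\notin\orb(1)$. Put $G_a(x)=\sum_rQ_a(r)x^r$. The claim, with $L=n+1-2r$, yields
\begin{equation}\label{EqLam}
\Lambda_n\le\sum_{a\ge0}(2^{a+1}+1)\Bigl(\frac{\lambda_a}2\Bigr)^{n+1}G_a(2\lambda_a^{-2})
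\end{equation}
for any numbers $\lambda_a$ that satisfy \eqref{EqLambda}.

Given $\nu_1\dots\nu_{r-1}$, the condition $r\notin\orb(1)$ has probability $\frac12$. So $Q_0(r)=\frac14(1-2^{3-r})$ for $r\ge4$, and $Q_0(r)=0$ otherwise. For $a\ge1$, the odd words with first block $\1\0^a$ are the block itself and $2^{l-a-3}$ words of each length $l\ge a+3$. A word $w$ of length $l$ contributes at most $2^{-l-a-1}$ to $Q_a(r)$, and only if $r\ge l+a+2$. For $0<x<1$, this gives
\[
G_0(x)=\frac{x^4}{4(1-x)(2-x)},\qquad
G_a(x)\le\frac{x^{2a+3}}{4^{a+1}(1-x)}\Bigl(1+\frac{x^2}{4(1-x)}\Bigr)\quad(a\ge1).
\]

\proofstep{(5) Conclusion.}
The numbers $\lambda_a=2-2^{-a-2}$ satisfy \eqref{EqLambda}, and they give $G_a(2\lambda_a^{-2})=O(16^{-a})$. By \eqref{EqLam},
\[
\Lambda_n=O\Bigl(\sum_{a\ge0}8^{-a}\exp(-n2^{-a-3})\Bigr)=O(n^{-3}).
\]
With \eqref{EqT} and \eqref{EqTwoSided}, this proves the asymptotic formula.

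For $n=30$, we use the values of $\lambda_a$ in Table~\ref{Tab}, which also satisfy \eqref{EqLambda}. They give $\Lambda_{30}<0.00783$. By \eqref{EqT} and \eqref{EqTwoSided},
\[
0.03444<\mu(E_{30})-\mu(E)<0.04254 .
\]
Finally, the count in \cite{BS2} gives $0.82305<\mu(E_{30})<0.82306$, and hence $0.7805<\mu(E)<0.7887$.
\end{proof}

\begin{table}[htb]
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
a&\lambda_a&(\lambda_a/2)^{31}&G_a(2\lambda_a^{-2})&\text{contribution}\\ \hline
0&1.7&0.00649&0.1424&0.00278\\
1&1.8&0.03816&0.01829&0.00350\\
2&1.9&0.20391&0.000658&0.00121\\
\ge3&2&1&\frac98\,16^{-a-1}&0.00034\ \text{(in total)}
\end{array}
\]
\caption{The terms of \eqref{EqLam} for $n=30$. The last three columns are upper bounds.}
\label{Tab}
\end{table}

\begin{thebibliography}{MSS}

\bibitem[BR]{BR} Viviane Baladi, David Ruelle,
\emph{An extension of the theorem of Milnor and Thurston on the zeta functions of interval maps},
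Ergodic Theory Dynam.\ Systems \textbf{14} (1994), 621--632.

\bibitem[BS1]{BS1} Henk Bruin, Dierk Schleicher,
\emph{Admissibility of kneading sequences and structure of Hubbard trees for quadratic polynomials},
J.\ London Math.\ Soc.\ \textbf{78} (2008), 502--522; arXiv:0801.4662.

\bibitem[BS2]{BS2} Henk Bruin, Dierk Schleicher,
\emph{Bernoulli measure of complex admissible kneading sequences},
arXiv:1205.1756 (2012).

\bibitem[BS3]{BS3} Henk Bruin, Dierk Schleicher,
\emph{Hausdorff dimension of biaccessible angles for quadratic polynomials},
arXiv:1205.2544.

\bibitem[DRR]{DRR} Francesco Dolce, Antonio Restivo, Christophe Reutenauer,
\emph{On generalized Lyndon words}, arXiv:1812.04515.

\bibitem[FW]{FW} Nathan Fine, Herbert Wilf,
\emph{Uniqueness theorems for periodic functions},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{16} (1965), 109--114.

\bibitem[K]{K} Alexandra Kaffl,
\emph{On the structure of abstract Hubbard trees and the space of abstract kneading sequences of degree two},
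arXiv:math/0701182.

\bibitem[MSS]{MSS} Nicholas Metropolis, Myron Stein, Paul Stein,
\emph{On finite limit sets for transformations on the unit interval},
J.\ Combin.\ Theory Ser.~A \textbf{15} (1973), 25--44.

\bibitem[MT]{MT} John Milnor, William Thurston,
\emph{On iterated maps of the interval},
Lecture Notes in Math.\ \textbf{1342} (1988), 465--563.

\bibitem[RT]{RT} Hans Henrik Rugh, Tan Lei,
\emph{Kneading with weights}, arXiv:1407.5313.

\end{thebibliography}
\end{document}
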